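\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sk}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oc}{\overline{\Omega^*}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{width}

\begin{document}

\title[The exceptional set in transport to polyhedral domains]
{Finite measure of the exceptional set in optimal (partial) transport to non-convex polyhedral domains}
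\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider optimal transport from an arbitrary bounded open set onto a non-convex polyhedral domain in $\R^n$. The singular set is known to be a smooth hypersurface outside an exceptional set of Hausdorff dimension at most $n-2$. We prove that the exceptional set is rectifiable and has locally finite $(n-2)$-dimensional measure. The same holds for the free boundary in optimal partial transport. These results extend to all dimensions the planar theorems that there are only finitely many exceptional points. The main step is to show that the inverse map sends each edge of the target to a Sobolev graph.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega,\Omega^*\subset\R^n$, $n\ge3$, be bounded open sets, and fix a mass $0<m\le\min\{|\Omega|,|\Omega^*|\}$. Among the measures $\gamma\geq0$ on $\Omega\times\Omega^*$ of mass $m$ whose marginals are dominated by Lebesgue measure, one seeks a minimizer of $\int|x-y|^2\,d\gamma$.

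We assume that $\Omega^*$ is \emph{polyhedral}: it is the interior of the union of the $n$-simplices $Q_1,\dots,Q_N$ of a finite simplicial complex. The faces of dimension $n-1$ and $n-2$ contained in $\partial\Omega^*$ are called \emph{facets} and \emph{edges}. We also assume the following condition, which holds for every Lipschitz polyhedron.
\begin{itemize}
\item[(W)] Near each relative interior point of an edge, $\Omega^*$ is a single wedge, that is, a planar sector of angle in $(0,2\pi)$ times $\R^{n-2}$.
\end{itemize}

If $m=|\Omega|=|\Omega^*|$, the minimizer is induced by the gradient of a convex function $u$ with
\begin{equation}\label{bre}
(Du)_\sharp\chi_\Omega=\chi_{\Omega^*},
\end{equation}
see \cite{Br}. We denote the dual potential by $v$. When $\Omega^*$ is not convex, $Du$ may be discontinuous \cite{C92}. Let $A\subset\Omega$ be the set where $u$ is not differentiable, and let $\Sigma=\overline A\cap\Omega$ be the \emph{singular set}.

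The structure of $\Sigma$ was studied in the plane by Yu \cite{Yu} and Figalli \cite{F10}, and for targets with separated convex components by Kitagawa--McCann \cite{KM} and Chen--Liu \cite{CL}. In general $\Sigma$ is a null set \cite{FK}, and for smooth domains its dimension is at most $n-1$ \cite{CLLLW2}. For polygons, Chen, Li and Liu \cite{CLL} proved that the discontinuity set is a smooth curve away from \emph{finitely many points}, and McCann and Rakshit \cite{MR} bounded its length. It was conjectured in \cite{CLL} that for polytopes in $\R^n$ the exceptional points form a set of Hausdorff dimension at most $n-2$. This was recently proved by Chen, Li, Li, Liu and Wu \cite{CLLLW}.

A bound on the dimension does not control the measure of a set, and it says nothing about its structure. In the plane it would allow a Cantor set of exceptional points, and in $\R^3$ it allows curves of infinite length with no tangent lines. Our first result is the full analogue of the planar theorem.

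\begin{theorem}\label{t1}
Let $\Omega$ be bounded and open, let $\Omega^*$ be polyhedral and satisfy {\rm(W)}, and let $u$ be a convex solution of \eqref{bre}. Let $E$ be the set of points of $\Sigma$ near which $\Sigma$ is not a smooth hypersurface. Then $E$ is countably $(n-2)$-rectifiable, and
\[
\HH^{n-2}(E\cap K)<\infty\quad\text{for every compact }K\subset\Omega .
\]
\end{theorem}

The set $E$ consists of junctions, where several sheets of $\Sigma$ meet, and of images of edges under $Dv$, along which a sheet may end. The junctions are rectifiable by general convex analysis \cite{Al}, although finiteness of their measure needs a proof. No such principle applies to the image of an edge, at whose points $u$ may be differentiable. Pointwise H\"older estimates for $Dv$ with every exponent below one, as in \cite{CLLLW}, do not imply rectifiability. We show that $Dv$ is more regular along the edges.

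\begin{theorem}\label{t2}
Under the hypotheses of Theorem \ref{t1}, let $p\in\partial u(\Omega)$ lie in the relative interior of an edge $G$. Then $Dv$ maps a neighbourhood of $p$ in $G$ onto a graph over an open subset of the $(n-2)$-plane parallel to $G$, and this graph is of class $W^{1,q}$ for every $q<\infty$.
\end{theorem}

If $m<\min\{|\Omega|,|\Omega^*|\}$ and the domains are separated by a hyperplane, the minimizer transports an active region $U\subset\Omega$ onto an active region $V\subset\Omega^*$ \cite{CM}. The \emph{free boundary} $\mathcal F=\partial U\cap\Omega$ is regular for smooth convex domains \cite{CM,CLW}. For polygonal targets it has finitely many singular points \cite{CLL}, and for polyhedral targets its singular points have dimension at most $n-2$ \cite{CLLLW}.

\begin{theorem}\label{t3}
Let $\Omega$ be bounded and open, and let $\Omega^*$ be polyhedral, satisfy {\rm(W)}, and be separated from $\Omega$ by a hyperplane. Let $m<\min\{|\Omega|,|\Omega^*|\}$. Then the set of points near which $\mathcal F$ is not a smooth hypersurface is countably $(n-2)$-rectifiable and has locally finite $\HH^{n-2}$ measure in $\Omega$.
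\end{theorem}

\begin{remark}
The conclusion of Theorem \ref{t1} is sharp: the product with a cube of a planar problem having an exceptional point gives $\HH^{n-2}(E)>0$. Unlike \cite{CLLLW}, we do not treat variable densities, or edges along which several wedges touch.
\end{remark}

The proof has two analytic steps. The first gives almost quadratic growth of $v$, with constants that stay bounded near the faces of lower dimension. It uses a first order variant of the monotonicity formula of Collins--Tong \cite{CT}. The idea of localizing that formula and iterating over good and bad scales is taken from \cite{CLLLW}, where the iteration is credited to Chen, Li and Wang.

The second step gains a power of the distance to an edge. The determinant $J$ of the Hessian of $v$ in the directions of the edge is a subsolution of the linearized equation. On the other hand, in partial Legendre coordinates the mean of $1/J$ is almost the same on all planes parallel to the edge. A weak Harnack inequality turns these two facts into a hole-filling inequality in the sense of Widman \cite{W}. For the Harnack inequality we adapt arguments of Caffarelli--Guti\'errez \cite{CG} and Maldonado \cite{M} to a Monge--Amp\`ere measure supported in a wedge.

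Section \ref{S2} fixes a local setting that covers both problems. Sections \ref{S3} and \ref{S4} contain the two steps just described. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{S5}, and Theorem \ref{t3} in Section \ref{S6}.

\section{Preliminaries}\label{S2}
Let $\Sk$ be the union of the closed edges, and $\Sk'$ the union of all faces of dimension at most $n-3$. We use the following results of \cite{CLLLW}. Part (i) is Theorem 3.1 there. Parts (ii) and (iii) are the local regularity statements behind its Theorems 1.1 and 1.2; see its Sections 5 and 6 and its appendix, which build on \cite{CL,CLL,CLW}.

\begin{theorem}\label{known}
Let $\Omega$ be bounded and open and let $\Omega^*$ be polyhedral.
\begin{itemize}
\item[(i)] A convex solution $u$ of \eqref{bre} is strictly convex in $\Omega$.
\item[(ii)] If $x\in\Omega$ and $\partial u(x)$ is a nontrivial segment with both endpoints in open facets, then $\Sigma$ is a smooth hypersurface near $x$.
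\item[(iii)] In the partial problem, let $u$ be the potential in \eqref{pot} below. If $x\in\mathcal F$ and $\partial u(x)=[x,p]$ with $p$ in an open facet, then $\mathcal F$ is a smooth hypersurface near $x$.
\end{itemize}
\end{theorem}

\begin{definition}\label{local}
Let $B=B_{4R}(x_*)$, let $u$ be Lipschitz and strictly convex on $\overline B$, and put $\NN=\partial u(B)$. We say that $u$ is a \emph{local potential} if $(Du)_\sharp\chi_{U}=\chi_{\NN\cap\Omega^*}$, where either
\begin{itemize}
\item[(C)] $U=B$; or
\item[(P)] $u\ge|x|^2/2$, $U=\{x\in B:u>|x|^2/2\}$, and $\overline B$ and $\Oc$ are strictly separated by a hyperplane.
\end{itemize}
\end{definition}

Sections \ref{S3} and \ref{S4} concern a local potential. We put $v(y)=\max_{x\in\overline B}\{x\cdot y-u(x)\}$. By strict convexity $v\in C^1(\R^n)$, and for $x\in B$ we have $y\in\partial u(x)$ if and only if $Dv(y)=x$. In the Alexandrov sense, $\det D^2u\ge1$ in $B$, and $\det D^2v=\chi_{\Omega^*}$ in the open set $\NN$ (in case (P), in $\NN\setminus\overline B$). An extreme point of $\partial u(x)$ is a limit of gradients taken from any set of full measure. Hence it belongs to $\Oc$, or else (P) holds, it equals $x$, and $u(x)=|x|^2/2$. The compact set $\NN_2=\partial u(\overline B_{2R}(x_*))$ is a neighbourhood of $\NN_1=\partial u(\overline B_R(x_*))$. We write $\ell_y$ for the tangent affine function of $v$ at $y$, and
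\[
\delta^2(y,\eta)=v(y+\eta)+v(y-\eta)-2v(y).
\]

Let $K,K'$ be convex bodies, and let $\wid K$ denote the minimal width. We use the following consequences of John's lemma without comment.
\begin{itemize}
\item $c\diam K(\wid K)^{n-1}\le|K|\le C(\diam K)^{n-1}\wid K$.
\item $|K\cap B_\rho|\le C\rho|K|/\diam K$.
\item If $K\subset K'$ and $|K'|\le C|K|$, then $K'-K'\subset C'(K-K)$.
\item If $K$ is normalized and $w$ is convex with $|w|\le1$ on $K$, then $\int_K|Dw|\le C$, and $|Dw|\le C$ on the half-size John ellipsoid.
\end{itemize}

Constants $c,C$ may depend on $u$ and $\Omega^*$, but not on the base point or the scale. An estimate containing $\eps$ is asserted for every small $\eps>0$, with constants depending on $\eps$. Accordingly, we write $\eps$ again for a fixed multiple of $\eps$.

\section{Uniform growth estimates}\label{S3}

\begin{proposition}\label{growth}
For $y\in\NN_2$ and $\eta$ in a fixed bounded set,
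\begin{align}
|Dv(y+\eta)-Dv(y)|&\le C|\eta|^{1-\eps},\label{up}\\
\delta^2(y,\eta)&\ge c|\eta|^{2+\eps}\qquad\text{if }y\in\Oc.\label{low}
\end{align}
\end{proposition}

Applying \eqref{low} at a midpoint gives
\begin{equation}\label{low2}
(v-\ell_y)(\tilde y)\ge c|y-\tilde y|^{2+\eps}\qquad\text{if }\tfrac12(y+\tilde y)\in\Oc\cap\NN_2 .
\end{equation}

To prove the proposition, fix $x\in\overline B_{2R}(x_*)$ and put
\begin{gather*}
a_y(\xi)=u(x+\xi)-u(x)-y\cdot\xi,\qquad b(y)=u(x)+v(y)-x\cdot y\ge0,\\
S_h(y)=\{a_y\le h\},\qquad T_h=\{b\le h\}.
\end{gather*}
We consider $S_h(y)$ only when $b(y)\le h$. Note that $\min a_y=-b(y)$ and $S_h(y)\subset S_{\lambda h}(y)\subset\lambda S_h(y)$ for $\lambda\ge1$. If $z\in\partial u(x+\xi)$, then $\xi=Db(z)$ and
\begin{equation}\label{fen}
a_y(\xi)+b(z)=\xi\cdot(z-y).
\end{equation}
All heights in this section are so small that $S_h(y)\subset B_R(0)$ and $T_h\subset\NN$. By strict convexity this can be arranged uniformly in $x$.

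\begin{lemma}\label{basic}
Let $b(y)\le h$ and $S=S_h(y)$.
\begin{itemize}
\item[(i)] $B_{ch}\subset S$ and $|S|\le Ch^{n/2}$.
\item[(ii)] If $y\in Q_j$, then $|Q_j\cap T_h|\le2^n|S|$ and $|S|\ge c(h/\diam S)^n$.
\item[(iii)] Almost every $\xi$ with $x+\xi\notin U$ and $Du(x+\xi)\in T_h$ satisfies $|\xi|^2\le2h$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $u$ is Lipschitz and $\det D^2u\ge1$.

For (ii), let $z=(y+z_1)/2$ with $z_1\in Q_j\cap T_h$, and let $\xi=Db(z)$. Then $a_y(\xi)\le\xi\cdot(z-y)\le b(z_1)-b(z)\le h$. As $Db$ preserves measure on $\Omega^*\cap T_h$, the first bound follows. Next, $b(y+\eta)=\sup_\xi\{\eta\cdot\xi-a_y(\xi)\}\le2h$ for $|\eta|\le h/\diam S$. The first bound at height $2h$ now gives the second.

In (iii), the point $x'=x+\xi$ satisfies $Du(x')=x'$ and $v(x')=|x'|^2/2$. Hence $b(x')\ge|\xi|^2/2$.
\end{proof}

For each $j$ choose a minimum point $y_j$ of $b$ on $Q_j$, and put $m_j=b(y_j)$. We can compare every long section with a section at one of these points.

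\begin{lemma}\label{compare}
If $b(y)\le h$ and $\diam S_h(y)\ge C_1\sqrt h$, with $C_1$ large, then for some $l$ we have $m_l\le Ch$ and
\[
S_h(y)-S_h(y)\subset C\big(S_{Ch}(y_l)-S_{Ch}(y_l)\big).
\]
\end{lemma}

\begin{proof}
Let $\xi$ lie in the half-size John ellipsoid of $S=S_h(y)$, and let $z=Du(x+\xi)$. Then $|\xi'\cdot(z-y)|\le Ch$ for $\xi'\in S$. Hence $b(z)\le Ch$ by \eqref{fen}, and $S\subset S_{Ch}(z)$. By Lemma \ref{basic}(iii), at least half of these points $\xi$ are mapped into $\Omega^*$. So there are an index $l_1$ and a point $y^1\in Q_{l_1}\cap T_{Ch}$ with $S\subset S_{Ch}(y^1)$ and $|S|\le C|Q_{l_1}\cap T_{Ch}|$.

Perform this step $N+1$ times. We obtain $y^i\in Q_{l_i}$ and increasing sets $S^i=S_{C^ih}(y^i)$ such that $|S^{i-1}|\le C|Q_{l_i}\cap T_H|$, where $H=C^{N+1}h$. Some index repeats, say $l_i=l_k=l$ with $i<k$. Then $|S^i|\le C|Q_l\cap T_H|$.

The midpoint $z$ of $y^i$ and $y_l$ satisfies $S_H(z)\subset S_{3H}(y^i)\cap S_{3H}(y_l)$. By Lemma \ref{basic}(ii), $|S_H(z)|\ge c|S_{3H}(y^i)|$. Thus the difference body of $S_{3H}(y^i)$ lies in a fixed multiple of that of $S_H(z)$, and the claim follows.
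\end{proof}

For $h\ge m_j$ and a parameter $\beta\in(0,1)$, write $S=S_h(y_j)$ and
\[
E_j(h)=\frac{\diam S}{\sqrt h},\qquad
\lambda_j(h)=\log\frac{h^{n/2}}{|S|}+\beta\log\frac{\sqrt h}{\wid S}.
\]
By Lemma \ref{basic},
\begin{equation}\label{lamE}
\lambda_j\le C\log^+E_j+C,\qquad \log E_j\le\frac C\beta(\lambda_j+C).
\end{equation}
With $j$ fixed, let
\[
\|\eta\|_h=\frac1h\max_{\xi\in S_h(y_j)}|\xi\cdot\eta|,\qquad w_{jk}(h)=\min_{z\in Q_k}\|z-y_j\|_h .
\]
Both quantities are continuous and nonincreasing in $h$. Also $|\xi\cdot\eta|\le\|\eta\|_h\max\{h,a_{y_j}(\xi)\}$ for all $\xi$. The next lemma treats the scales at which every simplex is either very close to $y_j$ or very far from it.

\begin{lemma}\label{mono}
Given $\eps>0$, there are $\beta,\tau\in(0,\frac12)$ with the following property. Suppose that on $[h_1,h_2]$ we have $h\ge m_j$, $E_j\ge1/\tau$, and $w_{jk}\notin[\tau,1/\tau]$ for all $k$. Then
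\[
\lambda_j(h_1)\le\lambda_j(h_2)+\beta\eps\log(h_2/h_1)+C .
\]
\end{lemma}

\begin{proof}
The set $I=\{k:w_{jk}<\tau\}$ does not depend on $h\in[h_1,h_2]$. Write $a=a_{y_j}$, $S=S_h(y_j)$, $\Phi(s)=(1-s)_+^2$ and $\psi=-\Phi'$. In the integrals below, $a$ and $b$ are evaluated at corresponding points $\xi$ and $z=Du(x+\xi)$. Put
\[
F_0(h)=\int\Phi(a/h)\,d\xi,\qquad F_k(h)=\int_{Q_k}\Phi(b/h)\,dz,\qquad F=F_0+\sum_{k\in I}F_k .
\]
For $k\in I$ choose $z_k\in Q_k$ with $\|z_k-y_j\|_h\le\tau$. Then $b(z_k)\le2h$ and $S_{2h}(z_k)\subset S_{4h}(y_j)$. Lemma \ref{basic}(ii) gives $|Q_k\cap T_h|\le C|S|$, and so $F\approx|S|$.

Integrating $\operatorname{div}(\Phi(a/h)\xi)$ and using \eqref{fen}, we find
\[
nF_0-2hF_0'=\int\psi(a/h)\frac{b-a}h\,d\xi .
\]
Since $Q_k$ is convex, the integral of $\operatorname{div}(\Phi(b/h)(z-z_k))$ over $Q_k$ is nonnegative. Thus
\[
nF_k\ge\int_{Q_k}\psi(b/h)\frac{a+b-\tau\max\{h,a\}}h\,dz .
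\]
This first shows that $\int_{Q_k}\psi(b/h)\max\{1,a/h\}\le C|S|$, and then that
\[
nF_k-2hF_k'\ge\int_{Q_k}\psi(b/h)\frac{a-b}h\,dz-C\tau|S| .
\]

We add these relations, noting that $(b-a)(\psi(a/h)-\psi(b/h))\ge0$. An error arises only from points $\xi\in S$ with $b<h$ that are not mapped into $\bigcup_{k\in I}Q_k$, and there the integrands are bounded. Those mapped into another simplex satisfy $\|z-y_j\|_h\ge1/\tau$. Their measure is at most $C\tau|S|$, because $\int_S\|z-y_j\|_h\,d\xi\le C|S|$. The remaining ones have measure at most $C|S|/E_j\le C\tau|S|$ by Lemma \ref{basic}(iii). Therefore, with $s=\log(1/h)$,
\begin{equation}\label{mon}
\frac d{ds}\log\frac F{h^{n/2}}\ge c\mathcal D-C\tau,\qquad
\mathcal D=\frac1{|S|}\int_S\frac{b-a}h\big(\psi(a/h)-\psi(b/h)\big)\,d\xi .
\end{equation}

We claim that there is $\kappa=\kappa(n,\eps)>0$ such that $\mathcal D\le\kappa$ implies
\[
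\wid S_{h/4}(y_j)\ge\tfrac12e^{-\eps}\wid S .
\]
Indeed, $b=\xi\cdot Da-a$. Take a sequence with $\mathcal D\to0$, normalize $S$ by a linear map, and divide $a$ by $h$. A subsequence converges in the interior of a convex body to a convex function $\tilde a<1$. By Fatou's lemma $\xi\cdot D\tilde a=2\tilde a$, so $\tilde a(\xi/2)<1/4$ for all interior points $\xi$. Far along the sequence, $S_{h/4}(y_j)$ thus contains a translate of $\frac12e^{-\eps}S$. This proves the claim.

The function $\omega(s)=\log(\wid S/\sqrt h)$ is Lipschitz with constant $\frac12$. By the claim, $\omega(s+\log4)-\omega(s)\ge-\eps-\mathcal D/\kappa$ for every $s$. Integrate this inequality and \eqref{mon} over the interval. The lemma follows on taking $\beta=c\kappa$ and then $\tau$ small compared with $\beta\eps$.
\end{proof}

Fix such $\beta$ and $\tau$, a large number $L$ depending on $\tau$, and a small height $h_0$ depending on $L$. Put $h_t=L^{-t}h_0$. Given a final height $h_*>0$, the set
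\[
I_{jk}=\{h\in[h_*,h_0]:h\ge m_j,\ \tau\le w_{jk}(h)\le1/\tau\}
\]
is an interval. At most scales in this interval, some other section is better than the $j$-th one.

\begin{lemma}\label{stretch}
For all but $C(\tau,L)$ integers $t$ the following holds. If $h_t\in I_{jk}$ and $E_j(h_t)\ge C_\tau$, then there is $l$ such that
\[
m_l\le h_t,\qquad E_j(h_t)\le C_\tau E_l(h_t),\qquad\lambda_l(h_t)<\lambda_j(h_t).
\]
\end{lemma}

\begin{proof}
Choose $z\in Q_k$ attaining $w_{jk}$ at the lower end of $I_{jk}$. Then $\tau\le\|z-y_j\|_h\le1/\tau$ throughout $I_{jk}$. For one of the vectors $e=\pm(z-y_j)$, the nonincreasing function $p(h)=h^{-1}\max_{S_h(y_j)}\xi\cdot e$ therefore takes values in $[\tau,1/\tau]$ on $I_{jk}$. For all but $C(\tau,L)$ of the heights $h=h_t\in I_{jk}$ we thus have $p(h)\le(1+1/L)p(Lh)$.

Fix such a height and let $y=y_j+e/p(h)$. Since $\xi\cdot e\le p(h)\max\{h,a_{y_j}(\xi)\}$, we have $b(y)\le2h$. The set $S'=S_{2h/\tau^2}(y)$ contains $S_h(y_j)$. It also contains a point $\xi\in S_{Lh}(y_j)$ with $\xi\cdot e=Lh\,p(Lh)\ge\tau Lh$, because at this point $a_y\le Lh(1-p(Lh)/p(h))\le h$. As $|\xi\cdot e|\le h/\tau$ on $S_h(y_j)$, convexity gives $|S'|\ge c\tau^2L|S_h(y_j)|$.

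Lemma \ref{compare} applied to $S'$ gives an index $l$ with $m_l\le C_\tau h$. After discarding boundedly many more values of $t$, we have $m_l\le h$. Then $S'-S'\subset C_\tau(S_h(y_l)-S_h(y_l))$. Consequently $E_j\le C_\tau E_l$ and $\lambda_l\le\lambda_j+C_\tau-\log L$, and we take $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Consider any sequence of base points $x$, with any choices of the $y_j$, and of final heights $h_*\to0$. Put $s_*=\log(1/h_*)$. We prove the following statement by induction on $i=0,\dots,N$. There are numbers $\omega_i\geq0$, with $\omega_i=o(s_*)$ along the sequence, such that at each small height $h\ge h_*$ at least $i$ indices $j$ are \emph{controlled}, meaning that $m_j>h$ or $\log E_j(h)\le\omega_i$.

The case $i=0$ is empty. Assume the statement for some $i<N$. Given $\eps$, choose $\beta,\tau,L,h_0$ as above, with $\beta\eps\log L$ larger than the constant in Lemma \ref{mono}. Set $\lambda_j(h)=-\infty$ if $m_j>h$, and let $\lambda^*(t)$ be the $(i+1)$-th smallest of the numbers $\lambda_j(h_t)$. By Lemma \ref{basic}(i), $\lambda^*(0)$ is bounded above. For every $t$ we have $\lambda^*(t+1)\le\lambda^*(t)+C\log L$.

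Suppose that $\lambda^*(t)=\lambda_j(h_t)>\Theta:=C_*(\omega_i+1)$, where $C_*$ is large depending on $\eps$. By \eqref{lamE}, $j$ is not controlled and $E_j$ is large on $[h_{t+1},h_t]$. Moreover, the indices $l$ with $\lambda_l(h_t)<\lambda_j(h_t)$ are exactly the controlled ones, since there are at most $i$ of the former and at least $i$ of the latter.

Discard the values of $t$ excluded in Lemma \ref{stretch}, and those for which $[h_{t+1},h_t]$ contains one of the numbers $m_l$ or an endpoint of one of the intervals $I_{lk}$. Their number is bounded along the sequence. For the other values, $h_t\in I_{jk}$ is impossible: Lemma \ref{stretch} would give $\log E_j(h_t)\le\omega_i+C$, contrary to $\lambda_j(h_t)>\Theta$. So Lemma \ref{mono} applies on $[h_{t+1},h_t]$. Since $j$ is not among the controlled indices at height $h_{t+1}$, we get
\[
\lambda^*(t+1)\le\lambda^*(t)+2\beta\eps\log L .
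\]

It follows that $\lambda^*(t)\le2\beta\eps s_*+o(s_*)$ for all $t$ with $h_t\geq h_*$. By \eqref{lamE}, at each height there are $i+1$ indices with $m_j>h$ or $\log E_j\le C\eps s_*+o(s_*)$. Here $C$ does not depend on $\eps$. As $\eps$ is arbitrary, this completes the induction.

Any point $y\in\partial u(x)\cap\Oc$ can be chosen as one of the $y_j$, with $m_j=0$. The case $i=N$ and Lemma \ref{basic}(ii) therefore give, uniformly in $x$ and $y$,
\begin{equation}\label{round}
\diam S_h(y)\le Ch^{1/2-\eps},\qquad\wid S_h(y)\ge ch^{1/2+\eps}.
\end{equation}
The first bound says that $a_y(\xi)\ge c|\xi|^{2+\eps}$. In case (P) this inequality also holds for the possible extreme point $y=x$. Since $a_y(\xi)$ is affine in $y$, it holds for all $y\in\partial u(x)$. Taking $\xi=Dv(y+\eta)-x$ and using $a_y(\xi)\le\xi\cdot\eta$, we obtain \eqref{up}. Finally, if $\delta^2(y,\eta)\le h$, then $|\xi\cdot\eta|\le2h$ on $S_h(y)$. So the second bound in \eqref{round} gives \eqref{low}.
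\end{proof}

\section{The image of an edge}\label{S4}
Fix small constants $c_0,d_0$. Let $G$ be an edge, let $p\in G\setminus\Sk'$ lie within distance $d_0$ of $\NN_1$, and put
\begin{equation}\label{defd}
d=\min\{d_0,\ c_0\dist(p,\Sk')\}.
\end{equation}
Then $B_d(p)\subset\NN_2$. Take $p$ as the origin, and write $y=(y',y'')\in\R^2\times\R^{n-2}$ with $G\subset\Gamma:=\{y'=0\}$. By (W), after a unimodular change of $y'$ and the dual change of $x'$, the domain $\Omega^*$ agrees in $B_d$ with one of the sets
\[
W=\{y_1>0,\ y_2>0\},\qquad W=\{y_2>0\},\qquad W=\{y_1>0\}\cup\{y_2>0\}.
\]
The last is called \emph{reflex}. We use the letter $W$ for the planar sector as well. The coordinate change depends only on $G$, and $\det D^2v=\chi_W$ in $B_d$.

Let $T=D''v(\Gamma\cap B_{d/4})$, an open subset of $\R^{n-2}$. Suppose that $\dist(t,T)\le d^2$, $y'\in\overline W$ and $|y'|\le d^2$. By \eqref{up} and \eqref{low2}, the function $y''\mapsto v(y',y'')-t\cdot y''$ has a unique minimum point $Y(y',t)$. It is continuous in $(y',t)$, and $(y',Y)\in B_{d/3}$. It is characterized by $D''v(y',Y)=t$. Put
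\[
\Lambda(t)=\sup\Big\{\frac{|Y(y',t)-Y(0,t)|}{|y'|}:\ y'\in\overline W,\ 0<|y'|\le d^3\Big\}.
\]

\begin{proposition}\label{edge}
For every $q<\infty$ we have $\int_T(1+\Lambda)^q\,dt\le Cd^{\,n-2-\eps}$, where $C$ does not depend on $p$.
\end{proposition}

\subsection{Sections of smooth approximations}
Let $g_k=1/k+\chi_W*\rho_k$, where $\rho_k(y')$ is a mollifier supported in $(-1/k,0)^2$. Thus $g_k$ is independent of $y''$, $g_k\le2$, and $g_k=1+1/k$ on $\overline W$. By \cite{CNS}, there are smooth uniformly convex solutions of $\det D^2v_k=g_k$ in $\overline B_d$ whose boundary values converge uniformly to $v$. Then $v_k\to v$ in $C^1_{\rm loc}(B_d)$. Hence, for large $k$, the functions $v_k$ satisfy \eqref{up}--\eqref{low2} for increments larger than any given positive length.

Until the end of the proof of Lemma \ref{decay} we write $v,g$ for $v_k,g_k$. No constant depends on $k$. Let $d\mu=g\,dy$ and $\LL=gv^{ij}\partial_{ij}$, where $(v^{ij})=(D^2v)^{-1}$. The operator $\LL$ is of divergence form.

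For $z\in\overline W\cap B_{3d/4}$ and $h\le d^{5/2}$, consider the symmetric convex body
\[
Z_h(z)=\{\eta:\delta^2(z,\eta)\le h\}
\]
and the centred section $S=S^c_h(z)=\{\varphi>0\}$. Here $\varphi+v$ is affine, $\varphi(z)=h$, and $z$ is the barycentre of $S$; see \cite{C92b,CM} for its existence. By \eqref{low}, these sets have diameter much smaller than $d$. We have $\varphi\le(n+1)h$, $-(S-z)\subset n(S-z)$ and $\LL\varphi=-ng$. The first two facts and concavity give
\begin{equation}\label{sand}
z+\tfrac1{2n+2}Z_h(z)\subset S^\flat:=\{\varphi\ge h/2\},\qquad S\subset z+2nZ_h(z).
\end{equation}
For every symmetric convex body $Z$ and $\lambda\ge1$,
\begin{equation}\label{doub}
\mu(z+\lambda Z)\le C\lambda^n\mu(z+Z).
\end{equation}
Indeed, if $W$ is convex, then $g$ is nonincreasing along rays from $z$. If $W$ is reflex, then $\overline W$ contains a half-space whose boundary passes through $z$. The gradient bound on $z+\frac12Z_h(z)$ and \eqref{doub} yield
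\begin{equation}\label{mass}
\mu(S)|S|\le Ch^n .
\end{equation}

The next lemma collects versions of Caffarelli's estimates for doubling measures \cite{C92b}. We include the proof because $W$ need not be convex.

\begin{lemma}\label{geom}
For centres and heights as above, the following hold.
\begin{itemize}
\item[(i)] $\delta^2(z,2\eta)\le L\delta^2(z,\eta)$, with $L=L(n)$. Thus $2Z_h(z)\subset Z_{Lh}(z)\subset LZ_h(z)$.
\item[(ii)] If $\tilde z\in\overline W\cap(z+\lambda Z_h(z))$, then $C_\lambda^{-1}Z_h(z)\subset Z_h(\tilde z)\subset C_\lambda Z_h(z)$.
\item[(iii)] If $z+\R_+\eta\subset\overline W$, then $\delta^2(z,\eta)\le C(v-\ell_z)(z+\eta)$. Moreover $\delta^2(z,s\eta)\le Cs^{1+\gamma}\delta^2(z,\eta)$ for $0<s\le1$, with $\gamma=\gamma(n)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{mass} and Alexandrov's estimate, every centred section satisfies $z+(1+c)(S^\flat-z)\subset S$ for some $c\in(0,1)$. Let $\psi(s)=(v-\ell_z)(z+s\eta)$ and $h=\delta^2(z,\eta)$.

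Suppose that (i) fails, say $\psi(-2)>Lh/2$. For $h\le H\le Lh/2$, write $\{s\le8n:\psi(s)\le H\}=[-s_-(H),s_+(H)]$. Then $1\le s_\pm\le8n$. Put $M=2n+3$. If $L$ is large, there is $H$ with $[H/M,MH]\subset[h,Lh/2]$ such that $s_\pm(MH)<(1+c)s_\pm(H/M)$ for both signs.

For the section $S^c_H(z)$ we have $\varphi(z+s\eta)=H+\theta s-\psi(s)$ for some $\theta$. Choose $s_0=\pm s_\pm(H/M)$ with $\theta s_0\ge0$. Then $z+s_0\eta\in S^\flat$, and so $z+(1+c)s_0\eta\in S$. Since $2\eta\notin Z_H(z)$, \eqref{sand} gives $(1+c)|s_0|<4n$. Also $\theta s_0\le(n+1)H$, whence $\psi((1+c)s_0)\le MH$. This contradicts the choice of $H$.

For (ii), note that $0\le v-\ell_z\le C_\lambda h$ on $z+(\lambda+1)Z_h(z)$ by (i). Hence $Z_h(z)\subset C_\lambda Z_h(\tilde z)$. We may then exchange $z$ and $\tilde z$.

For (iii), apply (i) at $z+\eta/2$ to get
\[
\delta^2(z,\eta)\le C\delta^2(z+\tfrac\eta2,2\eta)\le C\delta^2(z+\tfrac\eta2,\tfrac\eta2)\le C\psi(1).
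\]
Next put $\sigma(s)=\psi'(s)-\psi'(-s)$. Applying (i) at $z+2s\eta$ gives
\[
s\sigma(s)\le\delta^2(z+2s\eta,4s\eta)\le C\delta^2(z+2s\eta,s\eta)\le Cs\big(\sigma(3s)-\sigma(s)\big).
\]
Thus $\sigma(s)\le Cs^\gamma\sigma(1/2)\le Cs^\gamma h$ for $s\le1/2$. Integration proves the last assertion.
\end{proof}

\subsection{Supersolutions}
From now on all heights are at most $d^3$.

\begin{lemma}\label{abp}
Let $f\ge0$ be continuous, with $\LL f\le0$ in $S=S^c_h(z)$. Then
\[
\mu\big\{\varphi\ge h/4,\ f\le C\inf\nolimits_{S^\flat}f\big\}\ge c\mu(S).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $f$ is smooth and $\inf_{S^\flat}f=h$. The function $w=f-16(\varphi-h/4)$ is nonnegative on the boundary of $\{\varphi>h/4\}$, and its minimum is at most $-3h$. Consider the set where $w$ is negative and touches the convex envelope of $\min\{w,0\}$. There $f\le Ch$, $D^2w\ge0$ and $\LL w\le16ng$, so $\det D^2w\le16^ng$. The gradient image of this set has measure at least $ch^n/|S|$. Now use \eqref{mass}.
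\end{proof}

Let $\mathcal C=\overline W$ if $W$ is convex, and $\mathcal C=\{y_2\ge0\}$ if $W$ is reflex. In both cases $\mathcal C\subset\overline W$ is a convex cone. Let $\nu$ be the surface measure on
\[
\Pi=\{y_2=0,\ y_1\ge0\}\cap\overline B_{d/2}\subset\partial\mathcal C .
\]

\begin{lemma}\label{kato}
Let $z\in\Pi$ and $\eta\in\mathcal C\cap Z_h(z)$, with $\eta_2>0$. If $-\LL\omega=\nu$ in $S=S^c_h(z)$ and $\omega=0$ on $\partial S$, then $\omega\le Ch/\eta_2$.
\end{lemma}

\begin{proof}
Fix $\eta$. For any $z\in\Pi$ and any $h$, define $\theta(z,h)>0$ by $\delta^2(z,\theta\eta)=h$, and put $\Xi(z,h)=h/(\theta(z,h)\eta_2)$. Let $P$ be the supremum of $\sup\omega/\Xi(z,h)$ over all $z\in\Pi$ and $h\le d^3$. It is finite because $v$ is smooth and uniformly convex. It suffices to prove $P\le C$.

The cone with apex $z+\theta\eta$ over $\Pi\cap(z+Z_h(z))$ lies in $\overline W\cap(z+Z_h(z))$. Hence $h\nu(S)\le C\Xi(z,h)\mu(S)$, and
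\begin{equation}\label{L1}
\int_S\omega\,d\mu=\frac1n\int_S\varphi\,d\nu\le C\Xi(z,h)\mu(S).
\end{equation}
Extend $\omega$ by zero, so that $-\LL\omega\le\nu$. Its maximum is attained at a point $\tilde z\in\Pi\cap S$. For small $\kappa$, let $\tilde\omega$ be the corresponding solution in $\tilde S=S^c_{\kappa h}(\tilde z)$. By Lemma \ref{geom}(ii), (iii) and \eqref{doub},
\[
\sup\tilde\omega\le P\,\Xi(\tilde z,\kappa h)\le CP\kappa^{\gamma/(1+\gamma)}\Xi(z,h),\qquad\mu(\tilde S)\ge c_\kappa\mu(S).
\]
The function $\omega(\tilde z)-\omega+\tilde\omega$ is a nonnegative supersolution in $\tilde S$, and it equals $\tilde\omega(\tilde z)$ at $\tilde z$. By Lemma \ref{abp}, $\omega\ge\omega(\tilde z)-C\sup\tilde\omega$ on a set of $\mu$-measure at least $c_\kappa\mu(S)$. Comparing with \eqref{L1}, we get $P\le C_\kappa+CP\kappa^{\gamma/(1+\gamma)}$. Choose $\kappa$ small.
\end{proof}

\begin{lemma}\label{harnack}
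Let $z\in\Gamma\cap B_{2d/5}$ and $S=S^c_h(z)$, and let $k$ be large depending on a lower bound for $h$. If $f\ge0$ is smooth on $\overline S$ and $\LL f\le0$, then
\[
\int_{S^\flat}-\LL f\,dy\le C\frac{\mu(S)}h\inf_{S^\flat}f,\qquad
\int_{S^\flat}f\,d\nu\le C\,\HH^{n-1}\big(Z_h(z)\cap\{\eta_2=0\}\big)\inf_{S^\flat}f .
\]
\end{lemma}

\begin{proof}
Let $X$ be the set given by Lemma \ref{abp}. Solve $-\LL\zeta=g\chi_X$ in $S$ with $\zeta=0$ on $\partial S$. We claim that
\begin{equation}\label{hopf}
\zeta\ge ch\quad\text{on }S^\flat .
\end{equation}
We have $0<\zeta\le\varphi/n$ and $\int\zeta\,d\mu=\frac1n\int_X\varphi\,d\mu\ge ch\mu(S)$. So there is a constant $c_1\in(0,\frac14)$ such that $\zeta\ge c_1h$ on a subset of $K=\{\varphi\ge c_1h\}$ of $\mu$-measure at least $c\mu(S)$. By Lemma \ref{abp}, $\zeta\le C\inf_{S^\flat}\zeta$ on another such subset. For large $k$, the measure $\mu(S\setminus W)$ is negligible compared with $\mu(S)$. Hence \eqref{hopf} follows once we show that
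\begin{equation}\label{var}
\inf_{\lambda\in\R}\int_{K\cap W}|\log\zeta-\lambda|^2\,dy\le C\mu(S).
\end{equation}

Testing $\LL\zeta\le0$ with $\varphi^2/(\zeta+\iota)$ and letting $\iota\downarrow0$ gives
\[
\int_S\varphi^2v^{ij}(\log\zeta)_i(\log\zeta)_j\,d\mu\le4\int_Sv^{ij}\varphi_i\varphi_j\,d\mu=4n\int_S\varphi\,d\mu\le Ch\mu(S).
\]
The Brascamp--Lieb inequality \cite{BL} states that, for a probability measure $e^{-\Psi}dy$ on a convex set with $D^2\Psi>0$, the variance of $w$ is at most the mean of $(D^2\Psi)^{-1}Dw\cdot Dw$. We use the weight $e^{\varphi/h}$, which lies between two constants on $K$. If $W$ is convex, this gives \eqref{var}. If $W$ is reflex, apply the inequality on $K\cap H$ for three half-spaces $H\subset W$: the two that define $W$, and the one whose normal bisects theirs after $S$ has been normalized. The third overlaps each of the others in a fixed fraction of $S$, so \eqref{var} holds again.

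If $\phi\ge0$ vanishes on $\partial S$, Green's formula gives $\int\phi(-\LL f)\le\int f(-\LL\phi)$. The choice $\phi=\zeta$ proves the first estimate.

For the second, choose $\eta\in\mathcal C\cap Z_h(z)$ maximizing $\eta_2$. Solve $-\LL\omega=\nu|_{S^\flat}$ in $S$ with zero boundary values. By Lemma \ref{kato} and \eqref{hopf}, $\omega\le C\zeta/\eta_2$ on $S^\flat$. By the maximum principle this holds on all of $S$. Taking $\phi=C\zeta/\eta_2-\omega$, we obtain
\[
\int_{S^\flat}f\,d\nu\le\frac C{\eta_2}\int_Xf\,d\mu\le\frac{C\mu(S)}{\eta_2}\inf_{S^\flat}f .
\]
Finally $\mu(S)\le C|\mathcal C\cap Z_h(z)|\le C\eta_2\,\HH^{n-1}(Z_h(z)\cap\{\eta_2=0\})$, since the central slice of a symmetric convex body is the largest.
\end{proof}

\subsection{Decay towards the edge}
Put
\[
J=\det(v_{ab})_{a,b\ge3},\qquad\mathcal Q=v^{ij}\partial_{ij}\log J .
\]
Consider linear substitutions in which $y'$ is replaced by a function of $y'$ alone. They multiply $J$ by a constant and preserve the form of $g$, and by one of them we may arrange $D^2v=I$ at a given point. Differentiating the equation twice in $y_a$, $a\ge3$, gives $\sum_iv_{iiaa}=\sum_{i,j}v_{ija}^2$ at that point. Therefore
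\[
\mathcal Q=\sum_{a\ge3}\sum_{i=1}^n\sum_{j\le2}v_{aij}^2 .
\]
At the same point $\partial_{ij}Y_a=-v_{aij}$ for $i,j\le2$. In the original coordinates we conclude that
\begin{equation}\label{Q}
\LL J\ge gJ\mathcal Q\ge0,\qquad|D_{y'}^2Y|^2\le C|D^2v|^2\,|(D^2v)^{-1}|\,\mathcal Q .
\end{equation}

Write $Z''_h(z)=Z_h(z)\cap\Gamma$, and use $|\cdot|$ also for $(n-2)$-dimensional volume. Since $g$ is constant in each direction $e\in\Gamma$, Pogorelov's estimate $\varphi v_{ee}\le C\sup_S\varphi_e^2$ holds in $S=S^c_h(z)$; see \cite{C96}. For $e\in Z''_h(z)$ we have $|\varphi_e|\le Ch$ on $S$, by Lemma \ref{geom}(i). Hence
\begin{equation}\label{pog}
J\le Ch^{n-2}|Z''_h(z)|^{-2}\quad\text{on }S^\flat .
\end{equation}

The following estimate is the heart of the proof. Let $W_\rho=\{y'\in W:|y'|<\rho\}$.

\begin{lemma}\label{decay}
There is $\alpha=\alpha(n)>0$ such that the original function $v$ satisfies
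\[
\int_T\int_{W_\rho}\mathcal Q(y',Y(y',t))\,dy'\,dt\le Cd^{-2}\rho^\alpha\qquad\text{for }0<\rho\le d^3 .
\]
\end{lemma}

\begin{proof}
We work with $v=v_k$ at scales $r\in[r_*,d^2]$, where $r_*>0$ is arbitrary and $k$ is large.

\emph{Step 1: cells along the edge.} For $z\in\Gamma$ let
\begin{gather*}
h(z,r)=\min\{\delta^2(z,\eta):\eta_1=r,\ \eta_2=0\},\qquad Z(z,r)=Z_{h(z,r)}(z),\\
V(z,r)=z+Z(z,r),\qquad M(z,r)=\sup_{V(z,r)}J .
\end{gather*}
By \eqref{up} and \eqref{low},
\begin{equation}\label{size}
cr^{2+\eps}\le h(z,r)\le Cr^{2-\eps},\qquad B_{cr^{1+\eps}}\subset Z(z,r)\subset B_{Cr^{1-\eps}} .
\end{equation}
The maximum of $\eta_1$ on $Z(z,r)\cap\{\eta_2=0\}$ is $r$. So this slice has measure at most $2r|Z(z,r)\cap\Gamma|$. By Lemma \ref{geom}(i), (ii), we have $2Z(z,r)\subset Z(z,Cr)\subset C'Z(z,r)$. Moreover, $Z(\tilde z,r)$ is comparable to $Z(z,r)$ whenever $\tilde z\in\Gamma$ lies in a fixed dilate of $V(z,r)$.

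Let $z(t)=(0,Y(0,t))$. We claim that
\begin{equation}\label{fibre}
(\eta',Y(\eta',t))\in V(z(t),Cr)\qquad\text{for }\eta\in Z(z(t),r).
\end{equation}
Write $z=z(t)$ and $h=h(z,r)$. The point in question has the form $z+\eta+\xi$ with $\xi\in\Gamma$, and it minimizes $v-\ell_z$ on $z+\eta+\Gamma$. Thus $v-\ell_z\le h$ both there and at $z-\eta$, and hence also at the midpoint $z+\xi/2$. Lemma \ref{geom}(iii) gives $\xi\in CZ(z,r)$, which proves \eqref{fibre}.

\emph{Step 2: comparison of means.} Let $\vartheta(t)=(1-d^{-2}\dist(t,T))_+$, and define
\[
\mathfrak m(r)=\int\vartheta(t)\Big(\frac1{J(z(t))}-\frac1{M(z(t),r)}\Big)dt .
\]
On each plane $\{y'=\text{const}\}$ we have $dt=J\,dy''$. Hence $0\le\mathfrak m\le1$, and $\mathfrak m$ is nondecreasing. For $0\le s\le r$ put $y(s,t)=(se_1,Y(se_1,t))$. Then
\[
\int\frac{\vartheta(t)}{J(y(s,t))}\,dt=\int_{|y''|<d/2}\vartheta\big(D''v(se_1,y'')\big)\,dy'' .
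\]
By \eqref{up}, the right side differs from its value at $s=0$ by at most $Cd^{-2}r^{1/2}$. Therefore
\begin{equation}\label{transfer}
\mathfrak m(r)\le\frac1r\int_0^r\!\!\int\vartheta(t)\Big(\frac1{J(y(s,t))}-\frac1{M(z(t),r)}\Big)dt\,ds+Cd^{-2}r^{1/2}.
\end{equation}

\emph{Step 3: hole filling.} Choose a maximal family of points $z_i\in z(\operatorname{spt}\vartheta)$ for which the sets $V(z_i,r)\cap\Gamma$ are disjoint. Partition $\operatorname{spt}\vartheta$ into sets $T_i$ so that $V(z(t),r)$ meets $V(z_i,r)\cap\Gamma$ for $t\in T_i$. Put
\begin{gather*}
h_i=h(z_i,r),\qquad Z_i''=Z(z_i,r)\cap\Gamma,\qquad I_i=D''v(z_i+Z_i''),\\
S_i=S^c_{Ch_i}(z_i),\qquad M_i^-=\sup_{S_i^\flat}J,\qquad M_i^+=\sup_{S_i}J,\qquad\vartheta_i=\sup_{T_i}\vartheta .
\end{gather*}
By Step 1 and \eqref{sand}, we can fix the constant in $S_i$, and then a constant $C_1$, so that for $t\in T_i\cup I_i$ the set $S_i^\flat$ contains $V(z(t),r)$ and all the points in \eqref{fibre}, while $S_i\subset V(z(t),C_1r)$. In particular,
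\begin{equation}\label{MM}
M(z(t),r)\le M_i^-\le M_i^+\le M(z(t),C_1r).
\end{equation}

The sets $I_i$ are disjoint. By Lemma \ref{geom}(iii), $v-\ell_{z_i}\ge ch_i$ on the relative boundary of $z_i+Z_i''$. So $I_i$ contains a translate of $ch_i$ times the polar body of $Z_i''$. Together with \eqref{pog}, this gives
\begin{equation}\label{Ii}
|I_i|\ge ch_i^{n-2}/|Z_i''|\ge cM_i^-|Z_i''| .
\end{equation}

By \eqref{Q}, $f=M_i^+-J$ is a nonnegative supersolution in $S_i$, and $\inf_{S_i^\flat}f=M_i^+-M_i^-$. Using \eqref{MM}, Lemma \ref{harnack} and \eqref{Ii}, we bound the contribution of $T_i$ to \eqref{transfer} by
\[
\frac{\vartheta_i}r\int_0^r\!\!\int_{T_i}\Big(\frac1{J(y(s,t))}-\frac1{M_i^+}\Big)dt\,ds
\le\frac{\vartheta_i}{rM_i^+}\int_{S_i^\flat}f\,d\nu
\le C\vartheta_i\Big(1-\frac{M_i^-}{M_i^+}\Big)|Z_i''|\le C\vartheta_i\Delta_i ,
\]
where $\Delta_i=(1/M_i^--1/M_i^+)|I_i|$. On $I_i$ we have $\vartheta_i\le\vartheta+Cd^{-2}r^{1/2}$, by \eqref{size} and \eqref{up}. Also $\sum_i|I_i|/M_i^-\le\sum_i|Z_i''|\le1$. Thus \eqref{MM} yields
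\begin{equation}\label{sum}
\sum_i\vartheta_i\Delta_i\le\mathfrak m(C_1r)-\mathfrak m(r)+Cd^{-2}r^{1/2}.
\end{equation}
We have shown that
\[
\mathfrak m(r)\le C_0\big(\mathfrak m(C_1r)-\mathfrak m(r)\big)+Cd^{-2}r^{1/2},
\]
where $C_0$ and $C_1$ depend only on $n$. Hence $\mathfrak m(r)\le\frac{C_0}{C_0+1}\mathfrak m(C_1r)+Cd^{-2}r^{1/2}$. Iterating from the scale $d^2$ gives $\mathfrak m(r)\le Cd^{-2}r^{2\alpha}$ for some $\alpha=\alpha(n)\in(0,\frac18)$.

\emph{Step 4: the energy.} By the first estimate in Lemma \ref{harnack},
\[
\int_{S_i^\flat}\LL J\,dy\le C\frac{\mu(S_i)}{h_i}(M_i^+-M_i^-)=C\frac{\mu(S_i)M_i^+M_i^-}{h_i|I_i|}\,\Delta_i\le Cr^{-\eps}\Delta_i .
\]
Here we used \eqref{size}, \eqref{Ii}, and \eqref{pog} for a larger section. Take $r=\rho^{3/4}$. By \eqref{size} and \eqref{fibre}, we have $(y',Y(y',t))\in S_i^\flat$ for $t\in T_i$ and $|y'|<\rho$. If $T_i$ meets $T$, then $\vartheta_i=1$. Since $dt=J\,dy''$ and $g\ge1$ on $W$, \eqref{Q} and \eqref{sum} give
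\[
\int_T\int_{W_\rho}\mathcal Q\,dy'\,dt\le Cr^{-\eps}\sum_i\vartheta_i\Delta_i\le Cd^{-2}\rho^\alpha .
\]

Finally let $k\to\infty$. The limit $v$ is strictly convex in the open set $W\cap B_d$ by \eqref{low}. Interior regularity \cite{Fbook} shows that $v_k\to v$ smoothly on its compact subsets. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}]
Let $y\in W\cap B_{d/2}$ have distance $\sigma\le d^3$ from $\partial W$. By \eqref{up} and \eqref{low2}, the set $\{v-\ell_y<c\sigma^{2+\eps}\}$ lies in $B_{\sigma/2}(y)$ and contains a ball of radius $c\sigma^{1+\eps}$ about $y$. Pogorelov's estimate and $\det D^2v=1$ then give
\[
|D^2v(y)|+|(D^2v(y))^{-1}|\le C\sigma^{-\eps}.
\]
Hence $|D_{y'}Y|\le C\sigma^{-\eps}$, and $|D^2_{y'}Y|\le C\sigma^{-\eps}\mathcal Q^{1/2}$ by \eqref{Q}.

For $t\in T$ let $P_\rho(t)$ be the mean of $D_{y'}Y(\cdot,t)$ over $W_\rho$, and put
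\[
\mathfrak e_\rho(t)=\frac1\rho\int_{W_\rho}|D^2_{y'}Y|\,dy',\qquad
\mathfrak o_\rho(t)=\Big(\frac1{|W_\rho|}\int_{W_\rho}|D_{y'}Y-P_\rho|^3\,dy'\Big)^{1/3}.
\]
The $L^6$ mean of $D_{y'}Y$ over $W_\rho$ is at most $C\rho^{-\eps}$, and so $|P_\rho|+\mathfrak o_\rho\le C\rho^{-\eps}$. The $L^1$ Poincar\'e inequality on the sector $W_\rho$ and interpolation between $L^1$ and $L^6$ give $\mathfrak o_\rho^5\le C\rho^{-\eps}\mathfrak e_\rho$. By the Cauchy--Schwarz inequality and Lemma \ref{decay}, $\int_T\mathfrak e_\rho\,dt\le Cd^{-1}\rho^{\alpha/2-\eps}$. Thus, for $q\ge5$,
\begin{equation}\label{oq}
\int_T\mathfrak o_\rho^q\,dt\le Cd^{-1}\rho^{\alpha/3}.
\end{equation}

Morrey's inequality in the plane gives $|Y(y',t)-Y(0,t)|\le C\rho(|P_\rho|+\mathfrak o_\rho)$ on $\overline{W_\rho}$. Also $|P_\rho-P_{\rho/2}|\le C\mathfrak o_\rho$. Therefore
\[
\Lambda\le C|P_{d^3}|+C\sum_{\rho=2^{-j}d^3,\ j\ge0}\mathfrak o_\rho .
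\]
Let $\kappa=3(n+1)/\alpha$. The first term and the terms with $\rho\ge d^\kappa$ add up to at most $Cd^{-\eps}$. By \eqref{oq}, the $q$-th power of the sum of the other terms has integral at most $Cd^n$. Since $|T|\le Cd^{n-2-\eps}$ by \eqref{up}, the proposition follows.
\end{proof}

\section{Singularities in optimal transportation}\label{S5}
For a local potential $u$, define
\[
\mathcal E_1=Dv(\Sk\cap\NN_1),\qquad\mathcal E_2=\{x\in\overline B_R(x_*):\dim\partial u(x)\ge2\}.
\]
We show that both sets are rectifiable and have finite measure.

For each edge $G$, cover the points of $G\setminus\Sk'$ within distance $d_0$ of $\NN_1$ by a Whitney family of balls $B_{d/8}(p)$, with $p$ and $d$ as in \eqref{defd}. At most $C2^{i(n-3)}$ of these balls have $d\approx2^{-i}$. Hence, for $\eps<1$,
\begin{equation}\label{whit}
\sum d^{\,n-2-\eps}<\infty .
\end{equation}

\begin{lemma}\label{E1}
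In the notation of Section \ref{S4}, $Dv(\Gamma\cap B_{d/4})$ is the graph of a map $X:T\to\R^2$ that belongs to $W^{1,q}(T)$ for every $q<\infty$. The set $\mathcal E_1$ is countably $(n-2)$-rectifiable, and $\HH^{n-2}(\mathcal E_1)<\infty$.
\end{lemma}

\begin{proof}
Let $w(y',t)=v(y',Y)-t\cdot Y$, where $Y=Y(y',t)$. Then $D_tw=-Y$ and $D_{y'}w=D'v(y',Y)$. The set in question is the graph of the continuous map $X(t)=D_{y'}w(0,t)$. For $i=1,2$ we have $e_i\in\overline W$, and
\[
X_i(t)=\lim_{s\downarrow0}\frac{w(se_i,t)-w(0,t)}s
\]
uniformly in $t$. The gradients of these quotients are bounded by $\Lambda(t)$. By Proposition \ref{edge}, $X\in W^{1,q}(T)$ and $|DX|\le C\Lambda$.

Take $q>n$. By the area formula for such maps, the graph is rectifiable, and its measure is at most $C\int_T(1+\Lambda)^2\le Cd^{n-2-\eps}$. We sum these bounds using \eqref{whit}. Finally, $Dv(\Sk'\cap\NN_1)$ has dimension at most $n-3$ by \eqref{up}.
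\end{proof}

\begin{lemma}\label{E2}
The set $\mathcal E_2$ is countably $(n-2)$-rectifiable, and $\HH^{n-2}(\mathcal E_2)<\infty$.
\end{lemma}

\begin{proof}
Let $x\in\mathcal E_2$. By \eqref{low2}, $\partial u(x)$ contains no nontrivial segment with midpoint in $\Oc$. In particular it does not meet $\Omega^*$. Choose three extreme points $a_1,a_2,a_3$ of $\partial u(x)$. Label them so that $r=|a_1-a_2|$ is the shortest side of the triangle and the angle at $a_1$ is at least $\pi/3$. Let $\sigma_2,\sigma_3$ be the unit vectors pointing from $a_1$ to $a_2$ and $a_3$.

\emph{Step 1: Lipschitz pieces.} We claim that
\begin{equation}\label{angle}
|\sigma_2\wedge\sigma_3|\ge cr^\eps .
\end{equation}
The point $a_1-r\sigma_2$ is at distance $r|\sigma_2+\sigma_3|$ from $a_1+r\sigma_3\in\partial u(x)$. If $a_1\in\Oc$, then \eqref{low} and \eqref{up} give
\[
cr^{2+\eps}\le\delta^2(a_1,r\sigma_2)\le C\big(r|\sigma_2+\sigma_3|\big)^{2-\eps},
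\]
which proves \eqref{angle}. Otherwise (P) holds and $a_1=x$. Then the separating hyperplane keeps the angle at $a_1$ away from $\pi$.

Fix a dyadic range for $r$, and let $\theta$ be a small multiple of the right side of \eqref{angle}. Divide the points $x$ into classes according to the cubes of side $\theta r$ containing $a_1$ and $a_2$, and the cap of radius $\theta$ containing $\sigma_3$. Let $x,\tilde x$ be in the same class. Monotonicity gives $(x-\tilde x)\cdot(a_i-\tilde a_j)\ge0$ for all $i,j$. Hence
\[
|(x-\tilde x)\cdot\sigma_i|\le C\theta|x-\tilde x|,\qquad i=2,3 .
\]
By \eqref{angle}, each class lies on a graph with Lipschitz constant $1$ over an $(n-2)$-plane. By \eqref{up}, its diameter is at most $Cr^{1-\eps}$. This proves rectifiability. It also shows that the points in this dyadic range with $a_1$ in a given ball of radius $r$ have measure at most $Cr^{n-2-\eps}$.

In particular, the points with $r\ge r_1$ have finite measure for every $r_1>0$. Now let $r<r_1$, with $r_1$ small. Then $a_1$ and $a_2$ lie on different facets, so $\dist(a_1,\Sk)\le Cr$. The points $a_1$ that also satisfy $\dist(a_1,\Sk')\le r^{1/4}$ are covered by $Cr^{1/4-(n-2)}$ balls of radius $r$. They contribute at most $Cr^{1/4-\eps}$, which is summable over dyadic $r$.

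\emph{Step 2: junctions close to an edge.} In the remaining case, $a_1$ is within distance $Cr$ of a point of an edge lying in a Whitney ball $B_{d/8}(p)$. Moreover $r\le cd^3$, where $c$ is as small as we like if $r_1$ is small. Let $\mathcal E$ be the set of such $x$ for one Whitney ball, and use the coordinates of Section \ref{S4}. Since $[a_1,a_2]\not\subset\Oc$, the wedge is reflex. After exchanging $y_1$ and $y_2$ for this point if necessary,
\[
a_1'=(-s_1,0),\qquad a_2'=(0,-s_2),\qquad0<s_1,s_2\le r .
\]
Put $t=x''$. Then $t\in T$ by \eqref{up} and \eqref{low2}, and $a_i''=Y(a_i',t)$ for $i=1,2$. Thus $|a_1''-a_2''|\le\Lambda(t)(s_1+s_2)$, and
\begin{equation}\label{short}
r\le(1+\Lambda(t))(s_1+s_2).
\end{equation}

Each point of $\overline W\cap B_d$ is joined to $a_1$ or to $a_2$ by a segment in $\Oc$. Hence $a_3\notin B_d$, and $a=a_1+\frac d2\sigma_3$ belongs to $\partial u(x)\cap B_d$. Let $a^*$ be the point of $\{y_1\ge0\}$ nearest to $a$. This half-space contains $a_2$, and $\ell_a=\ell_{a_2}$. So \eqref{low2} and \eqref{up} give
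\[
c|a^*-a_2|^{2+\eps}\le(v-\ell_a)(a^*)\le C|a^*-a|^{2-\eps}.
\]
As $|a-a_2|\ge d/3$, it follows that $|a^*-a|\ge cd^{1+\eps}$. The same argument applies to $\{y_2\ge0\}$ and $a_1$. Thus both coordinates of $a'$ are at most $-cd^{1+\eps}$, and both coordinates of $\sigma_3'$ are at most $-cd^\eps$. Since $r\sigma_2'=(s_1,-s_2)$, \eqref{short} gives
\begin{equation}\label{jac}
|\sigma_2'\wedge\sigma_3'|\ge\frac{cd^\eps}{1+\Lambda(t)} .
\end{equation}

Next we show that $x\mapsto x''$ is injective on $\mathcal E$. Suppose that $x\ne\tilde x$ and $x''=\tilde x''$. The projections of $\partial u(x)$ and $\partial u(\tilde x)$ to the $y'$-plane are disjoint. Otherwise there would be subgradients $y,\tilde y$ with $(x-\tilde x)\cdot(y-\tilde y)=0$, contrary to strict convexity. So the segments $[a_1',a_2']$ and $[\tilde a_1',\tilde a_2']$ are disjoint. Both cross the negative quadrant within distance $d^3$ of the origin; say the first is the inner one. Then $[a_1',a']$ meets the second segment, a contradiction.

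At $\HH^{n-2}$-almost every point of each Lipschitz graph from Step 1, the restriction of $u$ to the graph is differentiable. At such a point, all subgradients of $u$ have the same tangential component. So the tangent plane of $\mathcal E$ is the orthogonal complement of $\sigma_2$ and $\sigma_3$. On this plane the Jacobian of $x\mapsto x''$ is $|\sigma_2'\wedge\sigma_3'|/|\sigma_2\wedge\sigma_3|$. By the area formula, \eqref{jac} and Proposition \ref{edge},
\[
\HH^{n-2}(\mathcal E)\le Cd^{-\eps}\int_T(1+\Lambda)\,dt\le Cd^{\,n-2-\eps}.
\]
Summing with \eqref{whit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Theorem \ref{known}(i), $u$ is a local potential of type (C) on every ball $B_{4R}(x_*)\Subset\Omega$. The local function $v$ agrees on $\NN$ with the dual potential. So Theorem \ref{t2} is contained in Lemma \ref{E1}.

Let $x\in\Sigma\cap B_R(x_*)$ with $x\notin\mathcal E_1\cup\mathcal E_2$. By \eqref{low2}, a subdifferential that meets $\Omega^*$ is a single point. If $\partial u(x)$ met $\Omega^*$, then $u$ would be differentiable near $x$, contrary to $x\in\Sigma$. Hence $\partial u(x)$ is a point or a segment, and its extreme points lie in open facets.

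Suppose it is a single point $p$, and let $e$ be the outer normal of the facet at $p$. Then $e\cdot(Du-p)\le0$ almost everywhere near $x$. So $u$ is affine on a short segment from $x$ in the direction $e$, which is impossible. Thus $\partial u(x)$ is a segment, and $x\notin E$ by Theorem \ref{known}(ii).

We have shown that $E\cap B_R(x_*)\subset\mathcal E_1\cup\mathcal E_2$. Lemmas \ref{E1} and \ref{E2} and a covering argument prove Theorem \ref{t1}.
\end{proof}

\section{Free boundaries in optimal partial transport}\label{S6}
By the duality theory of Caffarelli and McCann \cite{CM}, there are a number $\lambda>0$ and convex functions $u,v_0$ such that
\begin{equation}\label{pot}
\begin{aligned}
u(x)&=\max\Big\{\tfrac12|x|^2,\ \max_{y\in\Oc}\{x\cdot y-v_0(y)\}\Big\},\\
v_0(y)&=\max\Big\{\tfrac12|y|^2-\lambda,\ \max_{x\in\overline\Omega}\{x\cdot y-u(x)\}\Big\}.
\end{aligned}
\end{equation}
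The active regions are the open sets $U=\Omega\cap\{u>|x|^2/2\}$ and $V=\Omega^*\cap\{v_0>|y|^2/2-\lambda\}$, and $(Du)_\sharp\chi_U=\chi_V$. In particular $\det D^2u\ge1$ in $\Omega$.

\begin{lemma}\label{P}
Near each point $x_*\in\mathcal F$, the function $u$ is a local potential of type {\rm(P)}.
\end{lemma}

\begin{proof}
We first check that the free boundary is not mapped to the free boundary; compare \cite{CM,CLL}. Let $p\in\Oc$ satisfy $u(x_*)+v_0(p)=x_*\cdot p$, and suppose that $v_0(p)=|p|^2/2-\lambda$. Put $x_s=x_*+s(p-x_*)\in\Omega$, with $s>0$ small. For all $y$,
\begin{align*}
v_0(y)&\ge(1-s)\big(x_*\cdot y-u(x_*)\big)+s\big(\tfrac12|y|^2-\lambda\big)\\
&=v_0(p)+x_s\cdot(y-p)+\tfrac s2|y-p|^2 .
\end{align*}
The affine function $\ell(x)=x\cdot p-v_0(p)$ satisfies $\ell(x_s)>|x_s|^2/2$. Hence $0\le(u-\ell)(x)\le|x-x_s|^2/(2s)$ near $x_s$. Since $u=\ell$ at $x_*$ as well, the set $\{u-\ell\le h\}$ has volume at least $ch^{(n-1)/2}$ near $x_s$. This contradicts $\det D^2u\ge1$.

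Therefore the concave function $y\mapsto x_*\cdot y-u(x_*)-|y|^2/2+\lambda$ is positive at every such $p$. It is also positive at $x_*$, and hence on the convex hull $\partial u(x_*)$ of these points. Choose a finite union $O$ of open cubes containing $\partial u(x_*)$ on which it is positive. Then $\Omega^*\cap O\subset V$. Choose a ball $B\Subset\Omega$ about $x_*$ with $\partial u(B)\subset O$. It follows that $Du$ pushes $\chi_{U\cap B}$ forward to $\chi_{\partial u(B)\cap\Omega^*}$.

It remains to prove strict convexity. By \cite{FK}, $Du$ is a homeomorphism between open subsets of full measure in $U$ and $V$. So the preimage of $\Omega^*\cap O$ agrees, up to a null set, with an open set containing $U\cap B$. The set $\Omega^*\cap O$ is polyhedral up to a null set. Theorem \ref{known}(i), applied to this pair, shows that $u$ is strictly convex in $U\cap B$. If $u$ were affine on a segment in $B$, the interior of the segment would lie in $U$, because $u\ge|x|^2/2$. Thus $u$ is strictly convex in $B$, and we replace $B$ by a smaller ball.
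\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $x_*\in\mathcal F$, and take the ball $B_{4R}(x_*)$ from Lemma \ref{P}. Let $x\in\mathcal F\cap B_R(x_*)$ with $x\notin\mathcal E_1\cup\mathcal E_2$. The set $\partial u(x)$ contains $x$ and a point of $\Oc$, and its other extreme points lie in $\Oc$. Since its dimension is one, it is a segment $[x,p]$ with $p\in\Oc$. By \eqref{low2}, $p\notin\Omega^*$, and so $p$ lies in an open facet. By Theorem \ref{known}(iii), $\mathcal F$ is smooth near $x$. The singular points of $\mathcal F$ in $B_R(x_*)$ therefore lie in $\mathcal E_1\cup\mathcal E_2$, and Lemmas \ref{E1} and \ref{E2} complete the proof.
\end{proof}

\end{document}
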